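\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[Real and complex UMD constants]{The sharp comparison of real and complex UMD constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex UMD constant of a Banach space is at most $\pi/2$ times the real one. We prove that the factor $\pi/2$ is optimal for every $1<p<\infty$. More generally, we describe completely the leading-order dependence of the norm of a vector-valued martingale transform on the range of the transforming sequence. The proof rests on an asymptotically sharp bilinear estimate for martingales taking values in measures on a tree.
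\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Banach space and let $f=(f_n)_{n\geq 0}$ be an $X$-valued martingale, with differences $df_0=f_0$ and $df_n=f_n-f_{n-1}$. Fix $1<p<\infty$, and put $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. We write $\K$ for the family of nonempty compact convex subsets of $\C$, $\D$ for the closed unit disc and $\T$ for its boundary. Given $K\in\K$, let $\beta_p^K(X)$ be the least $\beta$ such that
\begin{equation}\label{transform}
\Big\|\sum_{j=0}^n v_j\,df_j\Big\|_{L^p(X)}\leq \beta\,\|f_n\|_{L^p(X)}
\end{equation}
for all $n$, all such martingales $f$ and all numbers $v_0,\ldots,v_n\in K$. By a standard approximation, it suffices to test \eqref{transform} on finite probability spaces. For general $K$ these constants were introduced by Yaroslavtsev \cite{Y}. The two classical cases
$$ \beta_p^{\R}(X):=\beta_p^{[-1,1]}(X),\qquad \beta_p^{\C}(X):=\beta_p^{\D}(X)$$
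are the real and the complex UMD constants of $X$; see \cite[Chapter 4]{HNVW}. The basic result on their values is due to Burkholder \cite{B0,B2}.

\begin{theorem}\label{burk}
If $X\neq\{0\}$ is a Hilbert space, then $\beta_p^{\R}(X)=\beta_p^{\C}(X)=p^*-1$.
\end{theorem}

For $X=\C$, the equality of the two constants had been conjectured by Pe\l czy\'nski \cite{B1}. For a general space, averaging over rotations gives only
\begin{equation}\label{pi2}
\beta_p^{\R}(X)\leq\beta_p^{\C}(X)\leq\frac{\pi}{2}\,\beta_p^{\R}(X),
\end{equation}
see \cite[Section 4.2]{HNVW}. The factor $\pi/2$ is known to be optimal in the contraction principle for Rademacher sums \cite{S}. That fact says little about \eqref{pi2}: a supremum over \emph{all} martingales appears on both sides, and a complex transform of one martingale might be matched by a real transform of another. This is what happens in Theorem \ref{burk}. We know of no published example with $\beta_p^{\R}(X)\neq\beta_p^{\C}(X)$.

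The question is relevant to singular integrals. Let $\mathcal S$ be the Beurling--Ahlfors transform. Geiss, Montgomery-Smith and Saksman \cite{GMS} proved that $\RE\mathcal S$ has norm $\beta_p^{\R}(X)$ on $L^p(\C;X)$, while the norm of $\mathcal S$ is at least $\beta_p^{\C}(X)$; see \cite{Y}. For $X=\C$ these quantities all equal $p^*-1$, by the recent solution of Iwaniec's conjecture \cite{A}. Our first result shows that in general the two UMD constants are as far apart as \eqref{pi2} permits.

\begin{theorem}\label{main1}
For any $1<p<\infty$ and $\e>0$ there is a finite-dimensional complex Banach space $X$ such that
$$\beta_p^{\C}(X)>\Big(\frac{\pi}{2}-\e\Big)\beta_p^{\R}(X).$$
\end{theorem}

We will deduce this from a description of all the constants $\beta_p^K$ at once. Consider the following conditions on a function $\Phi:\K\to[0,\infty)$, where $K+Q$ denotes the Minkowski sum.

\smallskip

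1$^\circ$ $\Phi(K)\leq\Phi(Q)$ if $K\subset Q$.

2$^\circ$ $\Phi(K+Q)\leq\Phi(K)+\Phi(Q)$.

3$^\circ$ $\Phi(\lambda K)=|\lambda|\Phi(K)$ for all $\lambda\in\C$.

4$^\circ$ $\Phi(\{z\})=0$ for all $z\in\C$.

\smallskip

It is clear that $K\mapsto\beta_p^K(X)$ satisfies 1$^\circ$--3$^\circ$ and that $\beta_p^{\{z\}}(X)=|z|$ for $X\neq\{0\}$. It turns out that, to leading order, there are no other restrictions.

\begin{theorem}\label{main2}
Let $1<p<\infty$. A function $\Phi:\K\to[0,\infty)$ satisfies 1$^\circ$--4$^\circ$ if and only if there are finite-dimensional complex Banach spaces $X_n$ and numbers $D_n\to\infty$ such that
$$\lim_{n\to\infty}\frac{\beta_p^K(X_n)}{D_n}=\Phi(K)\qquad\mbox{for every }K\in\K.$$
\end{theorem}

The perimeter $\per K$, with a segment counted twice, satisfies 1$^\circ$--4$^\circ$. Since $\per\D=2\pi$ and $\per[-1,1]=4$, Theorem \ref{main1} follows. In the same way, Theorem \ref{main2} gives the sharp comparison of $\beta_p^K$ with $\beta_p^Q$ for any two sets; see Corollary \ref{cover}.

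The closest earlier work is that of Lorist and van Neerven \cite{LN}, who showed that the UMD constant and the norm of the Hilbert transform are not linearly related. We use the Euclidean norm of block sums on a tree, which appears there. Our bilinear forms are relatives of the summation operators studied by Wenzel \cite{W}. In those problems one compares orders of growth. Here the quantities to be compared differ by a factor of at most $\pi/2$, so we need to compute UMD constants up to a factor $1+o(1)$. To do so we pass to the dual form of \eqref{transform} and estimate the joint variation of two martingales, as Ba\~nuelos, Ga\l\k{a}zka and Os\k{e}kowski \cite{BGO} did in the Hilbert space case.

Section 2 reduces Theorem \ref{main2} to a single bilinear inequality and contains some applications. The inequality is proved in Section 3. Section 4 explains informally how the spaces were found.

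\section{On the reduction to a bilinear estimate}

For $K\in\K$ and $z\in\C$, let $h_K(z)=\max_{v\in K}\RE(vz)$. Given $w=(w_1,\ldots,w_k)\in\C^k$ with
\begin{equation}\label{zero}
w_1+w_2+\ldots+w_k=0,
\end{equation}
we set $W=|w_1|+\ldots+|w_k|$ and
$$\Phi_w(K)=\max_{\lambda\in\T}\ \sum_{j=1}^k h_K(\lambda w_j).$$
By \eqref{zero}, $\Phi_w$ is nonnegative and translation invariant. It satisfies 1$^\circ$--4$^\circ$, and $\Phi_w(K)\leq W$ for $K\subset\D$. These functions generate all the others.

\begin{lemma}\label{HB}
If $\Phi$ satisfies 1$^\circ$--4$^\circ$ and $\e>0$, then there are finitely many sequences $w^1,\ldots,w^r$ satisfying \eqref{zero} such that
$$\Phi(K)-\e\leq\max_{s\leq r}\Phi_{w^s}(K)\leq\Phi(K)\qquad\mbox{for all }K\in\K,\ K\subset\D.$$
\end{lemma}

\begin{proof}
For a real continuous function $\varphi$ on $\T$, put $P(\varphi)=\inf\{\Phi(K):h_K\geq\varphi\mbox{ on }\T\}$. This functional is sublinear by 2$^\circ$ and 3$^\circ$, and $P(h_K)=\Phi(K)$ by 1$^\circ$. Fix $K_0\subset\D$. The Hahn--Banach theorem gives a linear functional $\mu\leq P$ with $\mu(h_{K_0})=\Phi(K_0)$. By 4$^\circ$, $P$ vanishes on nonpositive functions and on the functions $z\mapsto\RE(vz)$. Hence $\mu$ is a finite positive measure on $\T$ with $\int z\,d\mu=0$.

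Split $\T$ into arcs $\T_j$ of diameter at most $\delta$ and let $w_j=\int_{\T_j}z\,d\mu$. Then \eqref{zero} holds. Since $h_K$ is sublinear,
$$\sum_jh_K(\lambda w_j)\leq\int h_{\lambda K}\,d\mu\leq\Phi(K),\qquad\lambda\in\T,$$
so $\Phi_w\leq\Phi$. Since $h_{K_0}$ is $1$-Lipschitz, we also have $\Phi_w(K_0)\geq\Phi(K_0)-2\delta\mu(\T)$.

By 1$^\circ$--3$^\circ$, both $\Phi$ and $\Phi_w$ are Lipschitz in the Hausdorff metric, with constant $\Phi(\D)$. The family $\{K\in\K:K\subset\D\}$ is compact in this metric, so it suffices to let $K_0$ run over a sufficiently fine finite net.
\end{proof}

From now on $w$ is fixed and extended periodically, $w_{n+k}=w_n$. Take an integer $m\geq2$, put $N=km$ and let $\mathcal T=\{1,\ldots,N\}^N$. A \emph{cell of order $n$} is the set of all points of $\mathcal T$ with prescribed first $n$ coordinates. The family of these cells is denoted by $\calD_n$. We regard $x\in\C^{\mathcal T}$ as a measure, with $x(I)=\sum_{a\in I}x(a)$ and total variation $\|x\|_1$, and we write $\delta_a$ for the unit mass at $a$. The central object is the bilinear form
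$$\Lambda(x,y)=\sum_{n=1}^Nw_n\sum_{I\in\calD_n}x(I)y(I).$$
We will also need the Hilbert norm
$$|x|=\Big(\frac1N\sum_{n=1}^N\sum_{I\in\calD_n}|x(I)|^2\Big)^{1/2}\leq\|x\|_1.$$
The number $\Lambda(\delta_a,\delta_b)$ is a partial sum of $(w_n)$. Thus \eqref{zero} and the Schwarz inequality give
\begin{equation}\label{twobounds}
|\Lambda(x,y)|\leq W\|x\|_1\|y\|_1,\qquad|\Lambda(x,y)|\leq WN|x||y|.
\end{equation}

The following estimate is the heart of the paper. It will be proved in Section 3.

\begin{proposition}\label{key}
For any $\e>0$ there is $m_0=m_0(w,p,\e)$ with the following property. If $m\geq m_0$, $K\in\K$, $K\subset\D$ and $v_j\in K$, then
\begin{equation}\label{keyineq}
\Big|\E\sum_{j=0}^nv_j\Lambda(df_j,dg_j)\Big|\leq m\big(\Phi_w(K)+\e\big)\|f_n\|_{L^p(\ell^1)}\|g_n\|_{L^{p'}(\ell^1)}
\end{equation}
for all $\C^{\mathcal T}$-valued martingales $f$, $g$ on a finite filtered probability space.
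\end{proposition}

The constant is asymptotically the best possible, as the next example shows.

\begin{lemma}\label{example}
Let $a$ be uniformly distributed on $\mathcal T$ and let $f_n$ be the uniform probability measure on the cell of order $n$ containing $a$. For any $K\subset\D$ there are $v_0,\ldots,v_N\in K$ such that
$$\Big|\E\sum_{n=0}^Nv_n\Lambda(df_n,df_n)\Big|\geq m\Phi_w(K)-3W.$$
\end{lemma}

\begin{proof}
The sequence $f$ is a martingale with $f_N=\delta_a$. For $n\geq1$, the measure $df_n$ vanishes on all cells of order less than $n$, and
$$\Lambda(df_n,df_n)=\Big(1-\frac1N\Big)\sum_{j=0}^{N-n}w_{n+j}N^{-j}.$$
This differs from $w_n$ by at most $2W/N$. In addition, $|\Lambda(f_0,f_0)|\leq W$. It remains to pick $\lambda$ attaining the maximum in $\Phi_w(K)$ and $v_n\in K$ with $\RE(v_n\lambda w_n)=h_K(\lambda w_n)$.
\end{proof}

We now turn the form $\Lambda$ into a norm. Given $R\geq1$, put
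$$\|x\|_\circ=\min\big\{\|y\|_1+R|z|:x=y+z\big\},\qquad\|x\|_*=\frac1m\max_{\|y\|_1\leq1}|\Lambda(x,y)|,$$
and let $X=X(w,R,m)$ be the space $\C^{\mathcal T}$ with the norm
\begin{equation}\label{norm}
\|x\|_X=\max\big\{\|x\|_\circ,\,R^2\|x\|_*\big\}.
\end{equation}

\begin{theorem}\label{space}
Let $\e>0$, $R\geq1$ and $m\geq\max\{m_0(w,p,\e),WR^2\}$. Then for every $K\in\K$ with $K\subset\D$,
$$\Phi_w(K)-\frac{3}{R^2}\leq\frac{\beta_p^K(X)}{R^2}\leq\Phi_w(K)+\e+\frac{(p^*-1)(1+kW)}{R}.$$
\end{theorem}

\begin{proof}
By \eqref{twobounds} we have $R^2\|\delta_a\|_*\leq R^2W/m\leq1$, and hence $\|\delta_a\|_X\leq1$. Take $f$ and $v$ from Lemma \ref{example} and set $h=\sum_nv_ndf_n$. By the orthogonality of martingale differences,
$$\|h\|_{L^p(X)}\geq\frac{R^2}{m}|\E\Lambda(h,f_N)|\geq R^2\Big(\Phi_w(K)-\frac{3W}m\Big)\geq R^2\Phi_w(K)-3.$$
This is the lower bound.

For the upper bound, fix a finite filtered probability space and $v_0,\ldots,v_n\in K$. Let $T$ be the linear operator $f_n\mapsto\sum_jv_jdf_j$, and assume that $\|f_n\|_{L^p(X)}\leq1$. We have $|x|\leq\|x\|_\circ\leq R|x|$, so Theorem \ref{burk} gives
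$$\big\|\,\|Tf_n\|_\circ\big\|_{L^p}\leq(p^*-1)R.$$
Next, write $f_n=y+z$, where $y$, $z$ are $\F_n$-measurable and $\|y\|_1+R|z|=\|f_n\|_\circ$ pointwise. The second bound in \eqref{twobounds} implies $\|x\|_*\leq kW|x|$. Another use of Theorem \ref{burk} yields
$$\big\|\,\|Tz\|_*\big\|_{L^p}\leq\frac{(p^*-1)kW}{R}.$$
Finally, by duality and Proposition \ref{key},
$$\big\|\,\|Ty\|_*\big\|_{L^p}=\frac1m\sup\big\{|\E\Lambda(Ty,g)|:\|g\|_{L^{p'}(\ell^1)}\leq1\big\}\leq\Phi_w(K)+\e.$$
Inserting these three estimates into \eqref{norm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A limit of the indicated form satisfies 1$^\circ$--3$^\circ$, and it satisfies 4$^\circ$ because $D_n\to\infty$. Conversely, let $\Phi$ satisfy 1$^\circ$--4$^\circ$, fix $\e>0$ and take $w^1,\ldots,w^r$ from Lemma \ref{HB}. By Theorem \ref{space}, for every sufficiently large $R$ there are spaces $X^1,\ldots,X^r$ with
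$$|R^{-2}\beta_p^K(X^s)-\Phi_{w^s}(K)|\leq2\e\qquad\mbox{for all }K\subset\D\mbox{ and }s\leq r.$$
Let $X$ be their $\ell^p$-sum. Raising \eqref{transform} to the power $p$, we see that $\beta_p^K(X)=\max_s\beta_p^K(X^s)$. Hence $|R^{-2}\beta_p^K(X)-\Phi(K)|\leq3\e$ for $K\subset\D$. It remains to let $\e\to0$ and $R\to\infty$; sets not contained in $\D$ are handled by homogeneity.
\end{proof}

\textbf{Applications.} First we show that every linear inequality between two of the constants comes from a covering. For $K,Q\in\K$, with $Q$ not a point, let
$$c(K,Q)=\inf\Big\{\sum_{j=1}^n|\lambda_j|:K\subset z+\lambda_1Q+\ldots+\lambda_nQ,\ \ n\geq1,\ z,\lambda_j\in\C\Big\}.$$

\begin{corollary}\label{cover}
Let $1<p<\infty$ and let $K$, $Q$ be as above.

{\rm(i)} The number $c(K,Q)$ is the infimum of all $c\geq 0$ for which there is $c'$ such that $\beta_p^K(X)\leq c\,\beta_p^Q(X)+c'$ for every UMD space $X$.

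{\rm(ii)} The following inequalities hold for every UMD space $X$ and are sharp:
$$\beta_p^{\C}(X)\leq\frac{2\pi}{\per Q}\,\beta_p^Q(X),\qquad\beta_p^K(X)\leq\frac{\per K}{4}\,\beta_p^{\R}(X)\quad\mbox{if }K=-K.$$
\end{corollary}

\begin{proof}
(i) A covering gives the inequality with $c=\sum_j|\lambda_j|$ and $c'=|z|$. On the other hand, $\Phi=c(\cdot,Q)$ is finite, satisfies 1$^\circ$--4$^\circ$ and has $\Phi(Q)\leq1$. Testing the inequality on the spaces of Theorem \ref{main2} gives $\Phi(K)\leq c$.

(ii) By Cauchy's formula, the support functions of $n^{-1}\sum_{j=1}^ne^{2\pi ij/n}Q$ converge uniformly on $\T$ to $\per Q/2\pi$. This gives the first inequality. A polygon $K=-K$ is a sum of segments $\lambda_j[-1,1]$ with $4\sum_j|\lambda_j|=\per K$. This gives the second inequality for polygons, and then in general by approximation. For the sharpness, apply Theorem \ref{main2} with $\Phi=\per$.
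\end{proof}

These statements carry over to Fourier multipliers. By \cite{Y} (see \cite{GMS} for real coefficients), the operator with symbol $\sum_{j=1}^da_j\xi_j^2/|\xi|^2$ has norm $\beta_p^K(X)$ on $L^p(\R^d;X)$, where $K$ is the convex hull of $a_1,\ldots,a_d$. Consequently, for even $d$ the Riesz transforms on $\R^d$ satisfy the sharp inequality
$$\Big\|\sum_{j=1}^de^{2\pi ij/d}R_j^2\Big\|_{L^p(X)\to L^p(X)}\leq\frac d2\sin\frac\pi d\cdot\beta_p^{\R}(X).$$
Next, both $\RE\mathcal S$ and $\operatorname{Im}\mathcal S$ have norm $\beta_p^{\R}(X)$ by \cite{GMS}, and $\|\mathcal S\|\geq\beta_p^{\C}(X)$. Hence for every $1<p<\infty$,
\begin{equation}\label{BA}
\frac\pi2\leq\sup_X\frac{\|\mathcal S\|_{L^p(\C;X)\to L^p(\C;X)}}{\|\RE\mathcal S\|_{L^p(\C;X)\to L^p(\C;X)}}\leq2,
\end{equation}
where $X$ runs over all nonzero UMD spaces. For $X=\C$ the ratio equals $1$.

\section{Proof of the bilinear estimate}

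We will work in continuous time. For complex martingales $\xi$, $\zeta$, the symbol $[\xi,\zeta]$ denotes the complex-bilinear covariation. For $\C^{\mathcal T}$-valued martingales we set
$$[f,g]^\Lambda=\sum_{n=1}^Nw_n\sum_{I\in\calD_n}[f(I),g(I)].$$
Let $\calC_i=\calD_{ik}$ for $0\leq i\leq m$. The role of the special function is played by
$$Y(x,y)=\sum_{i=0}^{m-1}\sum_{I\in\calC_i}\Big(\frac{|x(I)|^p}{p}+\frac{|y(I)|^{p'}}{p'}\Big).$$
It is convex and satisfies the majorization
\begin{equation}\label{maj}
0\leq Y(x,y)\leq m\Big(\frac{\|x\|_1^p}{p}+\frac{\|y\|_1^{p'}}{p'}\Big).
\end{equation}
We treat bounded martingales first.

\subsection{The bounded case}
Let $(\F_t)_{0\leq t\leq T}$, $T>0$, be a filtration which satisfies the usual conditions and in which all martingales are continuous. We do not assume that $\F_0$ is trivial.

\begin{lemma}\label{bounded}
For any $\e>0$ there is $m_1=m_1(w,p,\e)$ with the following property. Suppose that $m\geq m_1$, $0\in K\subset\D$, $v$ is a predictable $K$-valued process, and $f$, $g$ are martingales with $\|f_t\|_1\leq1$ and $\|g_t\|_1\leq1$. Then
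\begin{equation}\label{boundedineq}
\E\RE\int_0^Tv_t\,d[f,g]^\Lambda_t\leq\Phi_w(K)\,\E\big(Y(f_T,g_T)-Y(f_0,g_0)\big)+\e m.
\end{equation}
\end{lemma}

\begin{proof}
We will repeatedly use the following consequence of the Kunita--Watanabe and Schwarz inequalities. If $\alpha\leq\beta$ are stopping times and $\xi^J$, $\zeta^J$ are finitely many bounded martingales on $[\alpha,\beta]$, then
\begin{equation}\label{KW}
\E\sum_J\int_\alpha^\beta|d[\xi^J,\zeta^J]|\leq\Big(\E\sum_J|\xi^J_\beta|^2\one_{\{\alpha<\beta\}}\Big)^{1/2}\Big(\E\sum_J|\zeta^J_\beta|^2\one_{\{\alpha<\beta\}}\Big)^{1/2}.
\end{equation}

\smallskip

\emph{Step 1. A random point of the tree.} Fix $a_0\in\mathcal T$ and define a random probability measure on $\mathcal T$ by
$$\pi_T(a)=\frac{|f_T(a)|+|g_T(a)|}2+\Big(1-\frac{\|f_T\|_1+\|g_T\|_1}2\Big)\delta_{a_0}(a).$$
Enlarge the probability space, but not the filtration, by a point $Z\in\mathcal T$ whose conditional law given $\F_T$ is $\pi_T$. Put
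$$U=\frac{f_T(Z)}{\pi_T(Z)},\qquad V=\frac{g_T(Z)}{\pi_T(Z)},\qquad\pi_t=\E(\pi_T|\F_t).$$
Then $|U|,|V|\leq2$. For any $A\subset\mathcal T$ and any stopping time $\tau$,
$$\pi_\tau(A)=\Pro(Z\in A|\F_\tau),\quad f_\tau(A)=\E(U\one_{\{Z\in A\}}|\F_\tau),\quad g_\tau(A)=\E(V\one_{\{Z\in A\}}|\F_\tau).$$
In particular, $|f_\tau(A)|$ and $|g_\tau(A)|$ do not exceed $2\pi_\tau(A)$. We write $P_I=\Pro(Z\in I)$.

Let $\eta\in(0,1)$ and an integer $1\leq\ell\leq m$ be parameters, to be chosen at the end. For $I\in\calC_i$, $0\leq i\leq m$, set
$$\tau_I=\inf\{t:\pi_t(I)\geq\eta\}\wedge T.$$
If $J\subset I$, then $\tau_I\leq\tau_J$. For $i<m$, let $i^*$ be the least multiple of $\ell$ greater than $i$, or $i^*=m$ if that multiple exceeds $m$. For $I\in\calC_i$ put
$$\sigma_I=\min\{\tau_c:c\in\calC_{i^*},\ c\subset I\}\geq\tau_I.$$

Below, $\sum_I$ runs over all cells of $\calC_0,\ldots,\calC_{m-1}$, so that $\sum_IP_I=m$. We have $\Lambda=\sum_I\Lambda_I$, where for $I\in\calC_i$,
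$$\Lambda_I(x,y)=\sum_{j=1}^kw_j\sum_{J\in\calD_j(I)}x(J)y(J),\qquad\calD_j(I)=\{J\in\calD_{ik+j}:J\subset I\}.$$
Accordingly, the left-hand side of \eqref{boundedineq} equals $\sum_I(G^1_I+G^2_I+G^3_I)$, where the three terms are the expectations of $\RE\int v\,d[f,g]^{\Lambda_I}$ over $[0,\tau_I]$, $[\tau_I,\sigma_I]$ and $[\sigma_I,T]$, respectively.

\smallskip

\emph{Step 2. The first interval.} On $\{\tau_I>0\}$ we have $\pi_{\tau_I}(I)\leq\eta$. Hence on this event
$$\sum_{J\in\calD_j(I)}|f_{\tau_I}(J)|^2\leq4\pi_{\tau_I}(I)^2\leq4\eta\,\pi_{\tau_I}(I),$$
and the same holds for $g$. By \eqref{KW}, $G_I^1\leq4W\eta P_I$, so
\begin{equation}\label{G1}
\sum_IG^1_I\leq4W\eta m.
\end{equation}

\smallskip

\emph{Step 3. The last interval.} Let $I\in\calC_i$. On $\{\sigma_I<T\}$, let $c_I$ be the first cell $c\in\calC_{i^*}$, in some fixed ordering, with $c\subset I$ and $\tau_c=\sigma_I$. Let $J_I\in\calC_{i+1}$ be the cell containing $c_I$. These cells are $\F_{\sigma_I}$-measurable.

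For a measure $x$, let $x^0$ and $x^1$ be its restrictions to $J_I$ and $I\setminus J_I$. By \eqref{zero},
$$\Lambda_I(x^0,y^0)=x(J_I)y(J_I)(w_1+\ldots+w_k)=0,$$
and therefore $\Lambda_I(x,y)=\Lambda_I(x^1,y)+\Lambda_I(x^0,y^1)$. Put $Q_I=\Pro(\sigma_I<T,\ Z\in I\setminus J_I)$. Then
$$\E\sum_{J\in\calD_j(I)}|f^1_T(J)|^2\one_{\{\sigma_I<T\}}\leq4\,\E\,\pi_T(I\setminus J_I)\one_{\{\sigma_I<T\}}=4Q_I.$$
The same bound holds for $g^1$, and the corresponding sums for $f^0$ and $g$ are at most $4P_I$. Thus \eqref{KW} gives $G_I^3\leq8W(P_IQ_I)^{1/2}$.

To estimate $\sum_IQ_I$, fix a value $s$ of $i^*$ and a cell $c\in\calC_s$. Its ancestors $c^{(i)}\in\calC_i$ decrease with $i$, so the sets $c^{(i)}\setminus c^{(i+1)}$ are pairwise disjoint. Consequently,
\begin{align*}
\sum_{i:\,i^*=s}\ \sum_{I\in\calC_i}Q_I&\leq\sum_{c\in\calC_s}\ \sum_{i:\,i^*=s}\Pro\big(\tau_c<T,\ Z\in c^{(i)}\setminus c^{(i+1)}\big)\\
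&\leq\sum_{c\in\calC_s}\Pro(\tau_c<T)\leq\frac1\eta\sum_{c\in\calC_s}\E\pi_{\tau_c}(c)=\frac1\eta.
\end{align*}
There are at most $2m/\ell$ values of $s$. By the Schwarz inequality,
\begin{equation}\label{G3}
\sum_IG_I^3\leq8Wm\Big(\frac2{\eta\ell}\Big)^{1/2}.
\end{equation}

\smallskip

\emph{Step 4. The densities on the middle interval.} For $I\in\calC_i$, $0\leq i\leq m$, define
$$\varphi_I=\frac{f_{\tau_I}(I)}{\pi_{\tau_I}(I)},\qquad\psi_I=\frac{g_{\tau_I}(I)}{\pi_{\tau_I}(I)},$$
with the convention $0/0=0$. Set $U_i=\varphi_I$ and $V_i=\psi_I$ on $\{Z\in I\}$. Let $\mathcal G_i$ be the $\sigma$-algebra generated by the events $\{Z\in I\}\cap A$, where $I\in\calC_i$ and $A\in\F_{\tau_I}$. Then $U_i=\E(U|\mathcal G_i)$ and $V_i=\E(V|\mathcal G_i)$. Since the times $\tau_I$ increase along each branch, $(\mathcal G_i)$ is increasing. Thus $(U_i)$ and $(V_i)$ are martingales bounded by $2$.

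For $I\in\calC_i$, $i<m$, put
$$\Delta_I=\E\big(|U_{i^*}-U_i|^2+|V_{i^*}-V_i|^2\big)\one_{\{Z\in I\}}.$$
By orthogonality, each increment of the two martingales contributes to at most $\ell$ values of $i$. Hence
\begin{equation}\label{energy}
\sum_I\Delta_I\leq8\ell,\qquad\sum_I(P_I\Delta_I)^{1/2}\leq(8\ell m)^{1/2}.
\end{equation}

Fix $I\in\calC_i$ and abbreviate $\tau=\tau_I$, $\sigma=\sigma_I$. On $[\tau,\sigma]$ consider the martingales $e=f-\varphi_I\pi$ and $e'=g-\psi_I\pi$. If $c\in\calC_{i^*}$ and $c\subset I$, then $\sigma\leq\tau_c$, and so
$$f_\sigma(c)=\E\big(\varphi_c\pi_{\tau_c}(c)|\F_\sigma\big)=\E\big(U_{i^*}\one_{\{Z\in c\}}|\F_\sigma\big).$$
Every $J\in\calD_j(I)$, $0\leq j\leq k$, is a union of such cells $c$. Therefore
$$e_\sigma(J)=\E\big((U_{i^*}-U_i)\one_{\{Z\in J\}}|\F_\sigma\big),$$
and similarly for $e'$. By Jensen's inequality,
\begin{equation}\label{errors}
\E\sum_{J\in\calD_j(I)}\big(|e_\sigma(J)|^2+|e'_\sigma(J)|^2\big)\leq\Delta_I,\qquad0\leq j\leq k.
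\end{equation}

\smallskip

\emph{Step 5. The main term.} On $[\tau,\sigma]$ we have
$$d[f(J),g(J)]=\varphi_I\psi_I\,d[\pi(J),\pi(J)]+d[e(J),g(J)]+\varphi_I\,d[\pi(J),e'(J)].$$
By \eqref{KW} and \eqref{errors}, the last two terms contribute at most $4W(P_I\Delta_I)^{1/2}$ to $G^2_I$.

In the first term, $d[\pi(J),\pi(J)]$ is a \emph{nonnegative} measure, and $\RE(v_tw_j\varphi_I\psi_I)\leq h_K(w_j\varphi_I\psi_I)$. The latter quantity is $\F_\tau$-measurable, and it is nonnegative because $0\in K$. Moreover,
$$\E\Big(\sum_{J\in\calD_j(I)}\int_\tau^\sigma d[\pi(J),\pi(J)]\,\Big|\,\F_\tau\Big)\leq\E\big(\pi_\sigma(I)^2\one_{\{\tau<\sigma\}}\,\big|\,\F_\tau\big).$$
Summing over $j$ and using the definition of $\Phi_w$, we see that the first term contributes at most
$$\Phi_w(K)\,\E|\varphi_I\psi_I|\,\pi_\sigma(I)^2\one_{\{\sigma>0\}}.$$
Now let $y_t^I=|f_t(I)|^p/p+|g_t(I)|^{p'}/p'$. By Young's inequality,
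$$|\varphi_I\psi_I|\,\pi_\sigma(I)^2\leq y_\sigma^I+2\pi_\sigma(I)\big(|e_\sigma(I)|+|e'_\sigma(I)|\big).$$
By \eqref{errors} with $j=0$, the last summand has expectation at most $4(P_I\Delta_I)^{1/2}$. Since $y^I$ is a submartingale and $\{\sigma>0\}\in\F_0$,
$$\E y^I_\sigma\one_{\{\sigma>0\}}\leq\E y^I_T\one_{\{\sigma>0\}}\leq\E(y^I_T-y^I_0)+\E y^I_0\one_{\{\sigma>0\}}.$$
Recall that $\Phi_w(K)\leq W$. Summing over $I$ and applying \eqref{energy}, we obtain
\begin{equation}\label{G2}
\begin{split}
\sum_IG^2_I&\leq\Phi_w(K)\,\E\big(Y(f_T,g_T)-Y(f_0,g_0)\big)\\
&\quad+8W(8\ell m)^{1/2}+W\,\E\sum_Iy_0^I\one_{\{\sigma_I>0\}}.
\end{split}
\end{equation}

\smallskip

\emph{Step 6. The initial values.} Put $q=\min\{p,p'\}\in(1,2]$. We have $y^I_0\leq\min\{1,4\pi_0(I)^q\}$. Thus the cells with $\pi_0(I)<\eta$ contribute at most $4\eta^{q-1}m$ to the last sum in \eqref{G2}.

Call a cell of $\calC_0\cup\ldots\cup\calC_m$ heavy if its $\pi_0$-measure is at least $\eta$. The minimal heavy cells are disjoint, so there are at most $1/\eta$ of them. If $I\in\calC_i$ is heavy and $\sigma_I>0$, then $I$ contains no heavy cell of $\calC_{i^*}$. Hence it contains a minimal heavy cell of some $\calC_s$ with $i\leq s<i+\ell$. So there are at most $\ell/\eta$ such cells $I$, and
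$$\sum_Iy_0^I\one_{\{\sigma_I>0\}}\leq4\eta^{q-1}m+\frac\ell\eta.$$

Together with \eqref{G1}, \eqref{G3} and \eqref{G2}, this proves \eqref{boundedineq} with $\e$ replaced by
$$W\Big[4\eta+4\eta^{q-1}+8\Big(\frac2{\eta\ell}\Big)^{1/2}+8\Big(\frac{8\ell}m\Big)^{1/2}+\frac\ell{\eta m}\Big].$$
This is less than $\e$ if we take $\eta$ small, then $\ell$ large, and then $m$ large.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $0\in K$. Indeed, pick $z\in K$ and let $K'=(K-z)/2$. Then $0\in K'\subset\D$ and $\Phi_w(K)=2\Phi_w(K')$. The constant multiplier $z$ contributes $z\E\Lambda(f_n,g_n)$ to \eqref{keyineq}. By \eqref{twobounds}, this is at most $W$ times the product of the norms, and it is absorbed in $\e m$ for large $m$.

We may also assume that $\|f_n\|_{L^p(\ell^1)}=\|g_n\|_{L^{p'}(\ell^1)}=1$. After multiplying $f$ by a unimodular number, it suffices to bound the real part of the sum in \eqref{keyineq}. Multiplying $f$ and $g$ by the same independent random sign changes neither side. This allows us to shift the time by one and assume that $f_0=g_0=0$.

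Next we realize the finite filtration on the Wiener space, choosing the atom at time $j$ as a function of the atom at time $j-1$ and of the Brownian increment over $[j-1,j]$. Let $(\F_t)$ be the Brownian filtration and let $T=n$. Put $f_t=\E(f_n|\F_t)$, $g_t=\E(g_n|\F_t)$ and $v_t=v_j$ for $j-1<t\leq j$. These martingales are bounded and continuous, they agree with the original ones at integer times, and
$$\E\sum_jv_j\Lambda(df_j,dg_j)=\E\int_0^Tv_t\,d[f,g]^\Lambda_t.$$

Let $S_t=\max\{\|f_t\|_1^p,\|g_t\|_1^{p'}\}$ and, for $j\in\mathbb Z$, let $\rho_j=\inf\{t:S_t\geq2^j\}\wedge T$. On $[\rho_j,\rho_{j+1}]$, the martingales $2^{-(j+1)/p}f$ and $2^{-(j+1)/p'}g$ take values in the unit ball of $\ell^1$. This rescaling multiplies both $[f,g]^\Lambda$ and $Y(f,g)$ by $2^{-(j+1)}$. We apply Lemma \ref{bounded} to these martingales, started at $\rho_j$ and stopped at $\rho_{j+1}$, under the measure $\Pro(\,\cdot\,|\rho_j<T)$. For $m\geq m_1(w,p,\e)$ we get
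\begin{align*}
\E\RE\int_{\rho_j}^{\rho_{j+1}}v_t\,d[f,g]^\Lambda_t&\leq\Phi_w(K)\,\E\big(Y(f_{\rho_{j+1}},g_{\rho_{j+1}})-Y(f_{\rho_j},g_{\rho_j})\big)\\
&\quad+\e m\,2^{j+1}\,\Pro(\rho_j<T).
\end{align*}
We have $\rho_j=T$ for large $j$. By \eqref{KW}, the contribution of $[0,\rho_j]$ tends to $0$ as $j\to-\infty$. Furthermore, Doob's inequality gives
$$\sum_{j\in\mathbb Z}2^{j+1}\Pro(\rho_j<T)\leq4\,\E\sup_tS_t\leq C_p:=4\big((p')^p+p^{p'}\big).$$
Summing over $j$ and using \eqref{maj}, we conclude that
$$\E\RE\int_0^Tv_t\,d[f,g]^\Lambda_t\leq\Phi_w(K)\,\E Y(f_T,g_T)+C_p\e m\leq m\big(\Phi_w(K)+C_p\e\big).$$
Since $\e$ was arbitrary, the proposition follows.
\end{proof}

\section{On the search for the spaces}

This section is informal, and nothing in it is used in the proofs. We concentrate on Theorem \ref{main1}, for which one may take $w_j=e^{2\pi ij/k}$ with $k$ large.

\smallskip

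\emph{Step 1. What equality in \eqref{pi2} requires.} In the dual form of \eqref{transform}, a complex sequence collects the moduli of the increments of the joint variation of two martingales. A real sequence collects only the moduli of their real parts. The ratio is $\pi/2$ when the arguments of the increments are equidistributed. It is easy to produce one pair of martingales with this property. The difficulty is to ensure that no other pair has an equally large joint variation with aligned arguments.

\smallskip

\emph{Step 2. Why a tree.} The extreme points of the unit ball of $\ell^1$ are the measures $\lambda\delta_a$, $\lambda\in\T$. An efficient martingale should therefore reveal a point $a$ digit by digit, carrying a single phase $\lambda$. Revealing the $n$-th digit earns $w_n$ times the product of the phases of the two martingales. To align all the increments, this product would have to turn at every level. But the phases are bounded martingales along the branch of $a$, so they can turn at only a small proportion of the levels. This is the content of \eqref{energy}.

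\smallskip

\emph{Step 3. Why the weights sum to zero.} Once a part of the branch is known, one could try to gain more by running a scalar extremal martingale for Theorem \ref{burk} in the total mass. This would bring in the factor $p^*-1$. Condition \eqref{zero} makes the completed blocks insensitive to such a variation, which is why the constant in \eqref{keyineq} does not depend on $p$.

\smallskip

\emph{Step 4. From the form to the space.} The norm should be about $1$ on the inputs $\delta_a$ and about $D$ on their transforms. If all the remaining vectors had norm comparable to their Hilbert norm, or to $D$ times that norm, then some unrelated real transform would also gain a factor of order $D$. Giving these vectors the intermediate size $R=\sqrt D$ limits every unwanted gain to the order $\sqrt D$. This leads to \eqref{norm}.

\smallskip

The spaces obtained in this way have very large dimension, and we do not know whether the two UMD constants can differ for a Banach lattice. We have also not determined the supremum in \eqref{BA}.

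\end{document}
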